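# Optimal adaptive group testing is PSPACE-complete, even approximately

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that we are searching for $K$ defective items among $N$, and that some pools have already been tested. How many more tests does an optimal adaptive strategy need in the worst case? The complexity of this question has been open since the work of Du and Ko in 1987.

We show that the problem is PSPACE-complete, even when every earlier test is a positive test of two items. In fact, for some $\epsilon>0$, it is PSPACE-hard to approximate the answer within a factor of $N^\epsilon$. The same holds for threshold tests, and for tests that count defectives up to a fixed limit. We also show that $\epsilon$ cannot exceed $1/2$ unless the polynomial hierarchy collapses.

## 1 Introduction

In group testing, a test is applied to a pool of items, and is positive when the pool contains a defective. An adaptive tester chooses each pool after seeing the earlier outcomes. Part way through the search, the tester is in a *position*, described by $N$, $K$ and the tests made so far. To continue optimally, it needs to know how many further tests each position requires. We call this the *minimum test problem*. (Formal definitions are in Section 2.)

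Du and Ko [5] began the study of the complexity of group testing when part of the search is given as input. They proved hardness results for several related problems. For example, in several models it is co-NP-complete to recognise a family of tests that identifies every possible defective set. Yang and Du [17] dealt with the remaining models for that problem, and already described the complexity of group testing itself as a long-standing open problem. The minimum test problem belongs to PSPACE, but whether it is complete for this class was left open; see also the chapter on complexity in Du and Hwang [4].

Our main result answers this question, and shows that even a crude approximation is as hard as the exact answer. We write $T^*(\mathcal P)$ for the optimal worst-case number of further tests from the position $\mathcal P$.

**Theorem 1.1.** *The minimum test problem is PSPACE-complete. Moreover, there is a constant $\epsilon>0$ such that, given a position $\mathcal P$ on $N$ items and an integer $T$, it is PSPACE-hard to distinguish*

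$$T^*(\mathcal P)\le T\qquad\text{from}\qquad T^*(\mathcal P)>N^\epsilon T .$$

*This remains true when every test in $\mathcal P$ is a positive test of two items.*

The proof extends to other kinds of test.

**Theorem 1.2.** *For every fixed saturating channel, the minimum test problem is PSPACE-complete, and is PSPACE-hard to approximate within a factor of $N^\epsilon$. This includes threshold tests and tests that count defectives up to a fixed limit.*

In the other direction, a halving argument limits the size of gap that can be PSPACE-hard.

**Theorem 1.3.** *For ordinary tests, some language in the polynomial hierarchy contains every pair $(\mathcal P,T)$ with $T\ge1$ and $T^*(\mathcal P)\le T$, and no pair with $T^*(\mathcal P)>4T^2$. Hence approximating $T^*$ within a factor of $2\sqrt N$ is not PSPACE-hard unless the polynomial hierarchy collapses.*

The earlier tests are an essential part of the input. Without them, and with $N$ written in unary, there are only polynomially many instances of each size. By Mahaney's theorem [13], that version cannot even be NP-hard unless $\mathrm P=\mathrm{NP}$, and we prove nothing about it here.

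Two features make a reduction difficult. First, the tester may use any pool at any time, so we cannot restrict its moves or prescribe their order. Second, it must identify every item, including any auxiliary items that we introduce to encode a computation. These items must be useless early in the search, but cheap to identify at the end.

We deal with both by storing information under *keys*. A tester who knows a key can read the information quickly. To find a key, it must search through the points of a finite plane, and by choosing which line to search first it can put a question to the adversary. The adversary must then either answer the question or give up the key early.

We describe the construction in Section 3. The achievability part of the proof (Section 4) gives a short testing strategy when a quantified formula is true. The converse part (Section 5) shows that every strategy is much longer when the formula is false. We complete the proofs in Sections 6 and 7.

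## 2 Model

Items that are not defective are called *good*. Logarithms are to base 2, and all reductions are polynomial-time many-one reductions.

### 2.1 Positions

**Definition 2.1.** A *position* $\mathcal P$ consists of

1. a set of $N$ items, listed explicitly;
2. the number $K$ of defective items;
3. a *history*, which is a list of pools together with their outcomes.

A *candidate* is a set of $K$ items that, if it were the defective set, would give every outcome in the history.

**Definition 2.2.** We write $T^*(\mathcal P)$ for the least $T$ such that some deterministic adaptive strategy always leaves at most one candidate after at most $T$ further tests. The *minimum test problem* asks, given $\mathcal P$ and $T$, whether $T^*(\mathcal P)\le T$.

Unless we say otherwise, a test is positive exactly when its pool contains a defective. This is the case $h=1$ of the following definition.

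**Definition 2.3.** A *saturating channel* with *level* $h\ge1$ returns the outcome $f(k)$ on a pool with $k$ defectives, where $f(k)=f(h)$ if and only if $k\ge h$.

Examples are the threshold test $f(k)=\mathbf 1[k\ge h]$ and the capped count $f(k)=\min\{k,h\}$.

The easy half of completeness is standard.

**Lemma 2.4.** *For every fixed saturating channel, the minimum test problem is in PSPACE.*

*Proof.* If a pool separates two candidates, then it has a subpool of size at most $h$ that separates them. (Take up to $h$ of its items from the candidate that meets it in more items.) So if $T^*$ is finite, it is at most $(N+1)^h$, and we may assume that $T\le(N+1)^h$.

Now $T^*(\mathcal P)\le T$ holds exactly when either $\mathcal P$ has at most one candidate, or $T\ge1$ and some pool has every outcome leading to a position with $T^*\le T-1$. This recursion has polynomial depth. Each level stores one pool and one outcome, and candidates can be counted by enumeration in polynomial space. ∎

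### 2.2 Three standard results

We use the following facts from complexity theory.

**Quantified formulas** (Stockmeyer and Meyer [16]). It is PSPACE-complete to decide the truth of

$$\Psi=\exists x_1\,\forall y_1\cdots\exists x_r\,\forall y_r\ \varphi(x_1,y_1,\dots,x_r,y_r),\tag{1}$$

where $r\ge1$ and $\varphi$ is a Boolean formula.

**Cook–Levin theorem** [3]. Let $A(s,a,w)$ be a polynomial-time predicate. Given $s$, and the lengths of $a$ and $w$ in unary, we can build in polynomial time a CNF formula $F(a,a')$, with at most three literals per clause, such that for every $a$,

$$\exists w\ A(s,a,w)\quad\Longleftrightarrow\quad\exists a'\ F(a,a').$$

**Approximate counting** (Stockmeyer [15]). The number of witnesses of a polynomial-time predicate can be approximated within any fixed factor greater than 1 in deterministic polynomial time with a $\Sigma_2^{\mathrm p}$ oracle. (We need this only for Theorem 1.3.)

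## 3 The construction

Fix a formula $\Psi$ as in (1). We turn it first into a game of questions and replies, then into a set of records, and finally into a position.

### 3.1 A question game

A *play* is a binary string $x_1y_1\cdots x_iy_i$ with $0\le i\le r$. It is *complete* if $i=r$. It is *winning* if substituting it into $\Psi$ leaves a true quantified formula, and *losing* otherwise. For an incomplete play $\pi$ we have two basic facts:

- if $\pi$ is winning, there is an $x$ such that $\pi xy$ is winning for both values of $y$;
- if $\pi$ is losing, then for each $x$ there is a $y$ such that $\pi xy$ is losing.

There are exponentially many plays, so the game refers to them through a small set of *labels* $\mathcal U=\{0,1,\dots,U-1\}$.

**Definition 3.1.** A *question* is a pair $(u,x)\in\mathcal U\times\{0,1\}$, and a *reply* is a pair $(v,y)\in\mathcal U\times\{0,1\}$. A *transcript* is a list of questions, each with a reply. Repeated questions are allowed.

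A transcript is *coherent* if there is a map $\pi$, sending each label either to a play or to a blank symbol $\bot$, with the following properties.

- **C1.** $\pi(0)$ is the empty play.
- **C2.** If the question $(u,x)$ has the reply $(v,y)$ and $\pi(u)$ is an incomplete play, then $\pi(v)=\pi(u)xy$.
- **C3.** No $\pi(u)$ is a complete play that satisfies $\varphi$.

Coherence does not depend on the order of the list, and any sublist of a coherent transcript is coherent.

**Lemma 3.2.**

1. *If $\Psi$ is true, a questioner can adaptively ask $r$ questions so that the transcript is incoherent, whatever the replies.*
2. *If $\Psi$ is false, a responder can reply, one at a time, to any sequence of at most $(U-1)/2$ questions so that the transcript stays coherent.*

*Proof.* For the first part, the questioner keeps a label $u_i$ and a winning play $\pi_i$. It starts with $u_0=0$ and the empty play. It chooses $x$ so that $\pi_ixy$ is winning for both $y$, and asks $(u_i,x)$. On receiving $(v,y)$, it sets $u_{i+1}=v$ and $\pi_{i+1}=\pi_ixy$.

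By induction, any map satisfying C1 and C2 has $\pi(u_i)=\pi_i$ for all $i\le r$. But $\pi_r$ is complete and winning, so C3 fails.

For the second part, the responder maintains a map $\pi$ that satisfies C1 and C2, and whose plays are all losing. Such a map also satisfies C3. Initially $\pi(0)$ is the empty play and every other label is blank.

Given the question $(u,x)$, the responder picks a label $v\notin\{0,u\}$ that has appeared in no earlier question or reply. At the $i$th question this excludes at most $2i\le U-1$ labels, so such a $v$ exists.

- If $\pi(u)$ is an incomplete play, it chooses $y$ with $\pi(u)xy$ losing, sets $\pi(v)=\pi(u)xy$, and replies $(v,y)$.
- Otherwise, it leaves $\pi$ unchanged and replies $(v,0)$.

Property C2 holds for the new pair. It still holds for the earlier pairs, since none of them mentions $v$. ∎

### 3.2 Records

Let $q\ge8$ be a power of two. We call the points of the plane $\mathbb F_q^2$ *cells*. By a *line* we mean one of the $q^2$ non-vertical lines of this plane.

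Put $U=q^2/2$. There are then exactly $q^2$ questions, and we fix an efficiently computable bijection between questions and lines.

**Lemma 3.3.** *A set of $q^2/2$ cells is disjoint from at most $q-1$ lines.*

*Proof.* Two lines share at most one cell. So any $q$ lines cover at least $q^2-\binom q2>q^2/2$ cells, and cannot all lie in the complement of the set. ∎

A *key* is an element of $\{0,1\}^\ell$, and $L=2^\ell$ is the number of keys. There will be $R=q/4$ *rounds*.

**Definition 3.4.** A *record* consists of a *master key* $\kappa_0$ and, for each round $t=1,\dots,R$,

1. a key $\kappa_t$;
2. a set $\mathcal O_t$ of *open* cells;
3. a stored reply for each line.

The *transcript of the record* contains one entry for each round $t$ and each line disjoint from $\mathcal O_t$. The entry is the question of that line, together with the reply stored for it in round $t$.

The record is *valid* if the following conditions hold.

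- **V1.** $|\mathcal O_t|=q^2/2$ for every $t$.
- **V2.** $\kappa_0=\kappa_1\oplus\dots\oplus\kappa_R$, where $\oplus$ is bitwise addition modulo 2.
- **V3.** The transcript of the record is coherent.

We write a record as a string of bits, with one *cell bit* for each cell in each round. This bit is 1 when the cell is open.

Suppose that $\ell$ and the length $|\Psi|$ are both at most $q$. Given the map $\pi$ as a witness, validity can be checked in time polynomial in $q$. The Cook–Levin theorem therefore gives a CNF formula $F$, with at most three literals per clause, such that a record is valid exactly when it extends to a satisfying assignment of $F$.

Let $V$ be the number of variables of $F$ plus its number of clauses. There is an absolute integer constant $c$ with $V\le q^c$.

We can now fix the parameters. Let $h$ be the level of the channel, so $h=1$ except in the proof of Theorem 1.2. Choose a constant $q_0$ such that $(c+2)\log q\le q$ for all $q\ge q_0$. Let $q$ be the least power of two with

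$$q\ge\max\{|\Psi|,\ (32hr)^2,\ q_0\},\tag{2}$$

and put

$$L=q^{c+2},\qquad m=q^3.\tag{3}$$

Then $\ell=(c+2)\log q\le q$, as we assumed.

### 3.3 The position

We make one *box* for each variable of $F$ and one for each clause, giving $V$ boxes. The possible *values* of a variable box are 0 and 1. The possible values of a clause box are the literals of the clause.

Each box has an *owner*. The boxes for the bits of round $t$ (its key, its cell bits and its stored replies) have owner $t$. All other boxes have owner 0. These are the boxes for the master key, the auxiliary variables and the clauses.

**Definition 3.5.** An *item* is a quadruple $(z,b,\kappa,\mu)$, where $z$ is a box, $b$ is a possible value of $z$, $\kappa$ is a key, and $\mu\in\{1,\dots,m\}$ is a *serial number*. All such quadruples are items, subject to two restrictions.

- If $z$ is a cell bit and $b=1$, we allow only $\mu=1$. We call these items *exposed*.
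- If $z$ is the $i$th bit of one of $\kappa_0,\dots,\kappa_R$, we allow only the value $b$ equal to the $i$th bit of $\kappa$.

An item has the same owner as its box.

So each round has exactly one exposed item for each cell and key. Every other permitted combination of box, value and key has $m$ copies.

**Definition 3.6.** Two distinct items *conflict* if any of the following holds:

1. they are in the same box;
2. they have the same owner but different keys;
3. the value of one is a literal, and the other gives that literal's variable the value that makes it false.

The position $\mathcal P_\Psi$ has the items of Definition 3.5, of which $K=N-V$ are defective. Its history consists of one positive test for each conflicting pair.

**Lemma 3.7.** *The complements of the candidates of $\mathcal P_\Psi$ are exactly the sets obtained as follows.*

1. *Take a valid record, and extend it to a satisfying assignment of $F$.*
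2. *Choose a true literal in each clause, so that every box now has a value.*
3. *From each box, choose any one item that has this value and has the key $\kappa_t$, where $t$ is the owner of the box.*

*Proof.* The complement of a candidate is precisely a set of $V$ items with no two in conflict. Every set described in the lemma is of this kind.

Conversely, take such a set. By the first type of conflict, it contains exactly one item from each box. By the third type, the values in the variable boxes make each literal chosen in a clause box true. So they satisfy $F$, and describe a valid record. By the second type, the chosen items with owner $t$ have a common key. By the restriction on key bits in Definition 3.5, this common key is the $\kappa_t$ of the record. ∎

The position always has a candidate. If every $\mathcal O_t$ contains a whole vertical column of the plane, then the transcript is empty, and so is coherent.

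The number of items satisfies

$$N\le 3VLm\le 3q^{2c+5}.\tag{4}$$

Since $q$ is polynomial in $|\Psi|$, the position can be written down in polynomial time.

## 4 Proof: achievability

When $\Psi$ is true, the tester follows the questioner of Lemma 3.2. This makes all but a few of the rounds cheap.

**Lemma 4.1.** *If $\Psi$ is true, then $T^*(\mathcal P_\Psi)\le rq^2L$. This can be achieved by testing only single items.*

*Proof.* By Lemma 3.7, the good items describe a valid record. The tester keeps a *current question*, which is initially the first question of the strategy in Lemma 3.2(1). For $t=1,\dots,R$ in turn, it does the following.

**Step 1.** Let $\lambda$ be the line of the current question. Test the $qL$ exposed items of round $t$ whose cells lie on $\lambda$.

**Step 2.** If all of these are defective, call the round *long*, and test the remaining exposed items of round $t$.

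**Step 3.** Since $\mathcal O_t$ is nonempty, a good exposed item has now been found, and its key is $\kappa_t$. Test every item with owner $t$ and key $\kappa_t$. This finds the good item in every box with owner $t$.

**Step 4.** If the round was long, read the reply stored for $\lambda$ in round $t$. Give it to the questioner, who supplies the next current question.

After the last round, the tester computes $\kappa_0$ from V2 and tests every item with owner 0 and key $\kappa_0$. It has then found all $V$ good items.

We now count the long rounds. A round is long exactly when $\lambda$ is disjoint from $\mathcal O_t$. So every question and reply passed to the questioner belongs to the transcript of the record, which is coherent by V3. After $r$ long rounds, this transcript would have an incoherent sublist. Hence there are at most $r-1$ long rounds.

Step 1 uses $RqL=q^2L/4$ tests in total, and Step 2 uses at most $(r-1)q^2L$. Step 3 and the final stage use at most $3m$ tests per box, and

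$$3mV\le3q^{c+3}=3qL\le\tfrac34q^2L .$$

Adding these three contributions gives $rq^2L$. ∎

## 5 Proof: converse

Throughout this section $\Psi$ is false. Put

$$\theta=\frac{q^2L}{4},\qquad S=(R-1)\theta .$$

Since $R=q/4$ and $q\ge8$, we have

$$\frac{q^3L}{32}\le S<\frac{q^3L}{16}.\tag{5}$$

We describe an adversary that survives $S$ tests. It handles a pool by conceding that one item in it is defective, so we begin with a simpler game about single items.

### 5.1 The naming game

At any time, each item is *declared defective*, *declared good*, or *undecided*. Initially all items are undecided.

In one step, an opponent *names* an undecided item, and this item is declared defective. The adversary may then declare further undecided items to be good or defective. These further items do not count as named. Declarations are never changed.

**Lemma 5.1.** *The adversary can ensure that, after any sequence of at most $S$ steps, at least two candidates agree with all the declarations.*

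The adversary postpones its choices for each round until that round has been heavily searched. We first check that it still has plenty of keys available at that point.

### 5.2 Usable keys

**Definition 5.2.** A key $\kappa$ is

- *blocked* for the owner $t\in\{0,\dots,R\}$ if at least $m-1$ items with owner $t$ and key $\kappa$ have been named;
- *crowded* in round $t\in\{1,\dots,R\}$ if more than $q^2/2$ exposed items with owner $t$ and key $\kappa$ have been named;
- *usable* in round $t$ if it is neither blocked for $t$ nor crowded in round $t$.

**Lemma 5.3.** *Suppose that at most $S$ items have been named. Then fewer than $L/8$ keys are blocked for each owner. If at most $\theta$ exposed items of round $t$ have been named, then more than $3L/8$ keys are usable in round $t$.*

*Proof.* By (3) and (5), the number of keys blocked for an owner is at most

$$\frac{S}{m-1}<\frac{q^3L/16}{q^3/2}=\frac L8 .$$

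Each crowded key accounts for more than $q^2/2$ named exposed items. So fewer than $\theta/(q^2/2)=L/2$ keys are crowded in round $t$. ∎

### 5.3 Settling a round

The adversary runs a single copy of the responder from Lemma 3.2(2), shared between all the rounds. Given a key $\kappa$ that is usable in round $t$, it can *settle* the round as follows.

1. Set $\kappa_t=\kappa$.
2. Let $\mathcal O_t$ be a set of $q^2/2$ cells whose exposed items with key $\kappa$ have not been named. This is possible because $\kappa$ is not crowded.
3. Put to the responder the question of every line disjoint from $\mathcal O_t$, and store its replies. Store arbitrary replies for the other lines. Every box with owner $t$ now has a value.
4. From each box with owner $t$, choose an unnamed item with this value and with key $\kappa$. For an open cell, the exposed item is unnamed by the choice of $\mathcal O_t$. Every other box has $m$ suitable items, and at most $m-2$ of them have been named, because $\kappa$ is not blocked.
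5. Declare the chosen items good, and all other items with owner $t$ defective.

No named item is declared good, so this agrees with all earlier declarations.

By Lemma 3.3, settling a round uses at most $q-1$ questions. Settling all the rounds, in any order, therefore uses at most

$$R(q-1)=\frac{q^2}{4}-\frac q4\le\frac{U-1}{2}$$

questions. So the responder can keep the combined transcript coherent.

### 5.4 Completing the converse

*Proof of Lemma 5.1.* The adversary settles a round as soon as $\theta$ of its exposed items have been named. A usable key exists by Lemma 5.3. It makes no other declarations.

Stop the game after at most $S=(R-1)\theta$ steps. Each settled round accounts for $\theta$ of these steps, so at least one round is unsettled. We extend the declarations to two different candidates.

First settle all but one of the remaining rounds, using any usable keys. Let $t$ be the last round. As $\kappa_t$ ranges over all keys, so does

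$$\kappa_0:=\kappa_1\oplus\dots\oplus\kappa_R .$$

By Lemma 5.3, more than $3L/8$ choices of $\kappa_t$ are usable, and fewer than $L/8$ make $\kappa_0$ blocked for owner 0. Settle round $t$ with a usable key for which $\kappa_0$ is not blocked.

We now have a whole record. It satisfies V1 and V2 by construction. Its transcript is the one produced by the responder, so it also satisfies V3. Extend it to a satisfying assignment of $F$, and choose a true literal in each clause. This gives a value to every box with owner 0.

Each of these boxes has $m$ items with the required value and with key $\kappa_0$. Since $\kappa_0$ is not blocked, at least two of them are unnamed. The only declarations about items with owner 0 came from naming, so either of the two may be chosen as the good item of the box.

By Lemma 3.7, every such choice gives a candidate. There are at least two choices, and all of them agree with the declarations. ∎

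**Lemma 5.4.** *If $\Psi$ is false, then $T^*(\mathcal P_\Psi)>S$.*

*Proof.* We answer tests by playing the naming game. If a pool contains an undecided item, we name one such item and answer that the test is positive. Otherwise every item in the pool has been declared, and we answer accordingly.

Any candidate that agrees with the declarations also agrees with all these answers. Each test uses at most one step, so by Lemma 5.1 at least two candidates remain after any $S$ tests. ∎

## 6 Proofs of the hardness theorems

*Proof of Theorem 1.1.* Put $T=rq^2L$ and $\epsilon=1/(4c+12)$. By (4) we have $N\le q^{2c+6}$, so $N^\epsilon\le\sqrt q$.

If $\Psi$ is true, then $T^*(\mathcal P_\Psi)\le T$ by Lemma 4.1. If $\Psi$ is false, then Lemma 5.4, together with (5) and (2), gives

$$T^*(\mathcal P_\Psi)>S\ge\frac{q}{32r}\,T\ge\sqrt q\,T\ge N^\epsilon T .$$

So $\Psi\mapsto(\mathcal P_\Psi,T)$ is the required reduction. Lemma 2.4 gives completeness. ∎

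The achievability part uses only single items, while the converse allows every pool. So the hardness result is unaffected by any restriction on the pools of future tests, provided single items may still be tested.

*Proof of Theorem 1.2.* Let the channel have level $h$. Add $h$ new items $z_1,\dots,z_h$, and increase $K$ by $h$. Write $Z=\{z_1,\dots,z_{h-1}\}$. The new history gives the outcome $f(h)$ to

- the pool $\{z_1,\dots,z_h\}$;
- the pool $Z\cup\{a,b\}$, for each conflicting pair $a,b$.

The first test says that all the new items are defective. The others then say that each conflicting pair contains a defective. So the candidates are the old candidates with the new items added.

Suppose $\Psi$ is true. The pool $Z\cup\{a\}$ has outcome $f(h)$ exactly when the old item $a$ is defective. So the strategy of Lemma 4.1 still uses at most $T=rq^2L$ tests.

Suppose $\Psi$ is false, and regard the new items as declared defective. Given a pool, name undecided items in it one at a time, until either it contains $h$ items declared defective or it has no undecided items. In both cases the declarations determine the outcome. Each test uses at most $h$ steps of the naming game, so by Lemma 5.1,

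$$T^*>\frac Sh\ge\frac{q}{32hr}\,T\ge\sqrt q\,T .$$

The number of items is at most $3q^{2c+5}+h\le q^{2c+6}$, so the same $\epsilon$ works. ∎

One might hope to choose good tests without ever estimating $T^*$. The construction rules this out too.

**Corollary 6.1.** *Unless $\mathrm{NP}=\mathrm{PSPACE}$, there is no deterministic polynomial-time rule for choosing the next pool that, from every position $\mathcal P$, leaves at most one candidate within $N^\epsilon T^*(\mathcal P)$ tests.*

*Proof.* Apply such a rule to $\mathcal P_\Psi$. If $\Psi$ is true, it always finishes within $N^\epsilon T\le S$ tests. If $\Psi$ is false, no strategy does.

So $\Psi$ is false exactly when there are two distinct candidates on which the first $S$ tests of the rule have the same outcomes. Such a pair can be checked in polynomial time. Since falsity of (1) is PSPACE-complete, this gives $\mathrm{PSPACE}\subseteq\mathrm{NP}$. ∎

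## 7 How large can the gap be?

*Proof of Theorem 1.3.* Since $T^*\le N$, we accept at once if $T\ge N$. So assume $1\le T<N$.

Write $\nu(\mathcal P)$ for the number of candidates. By approximate counting, we can compute within the polynomial hierarchy an estimate $\tilde\nu$ with $\nu/1.01\le\tilde\nu\le1.01\,\nu$. We accept $(\mathcal P,T)$ when both of the following hold.

1. We have $\tilde\nu(\mathcal P)\le1.01\cdot2^T$.
2. For every extension $\mathcal P'$ of $\mathcal P$ by at most $4T^2$ tests that has at least two candidates, there is a list of at most $T$ pools such that every sequence of outcomes for them gives a position $\mathcal P''$ with $\tilde\nu(\mathcal P'')\le0.6\,\tilde\nu(\mathcal P')$.

This uses a fixed number of quantifiers over objects of polynomial size, so it defines a language in the polynomial hierarchy.

Suppose that $T^*(\mathcal P)\le T$. The first condition follows from the counting bound $\nu(\mathcal P)\le2^T$. For the second, take a strategy for $\mathcal P'$ that uses at most $T$ tests. Follow it, always choosing an outcome that keeps at least half of the current candidates, and list the pools along this path.

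The outcomes of the path itself leave at most one candidate. Any other sequence of outcomes leaves the path at some first test, and so leaves at most $\nu(\mathcal P')/2$ candidates. In both cases $\nu(\mathcal P'')\le\nu(\mathcal P')/2$, which gives the second condition.

Conversely, suppose that both conditions hold. Then $\nu(\mathcal P)\le2^{T+1}$. While at least two candidates remain, a batch of at most $T$ tests multiplies their number by at most $0.6\cdot1.01^2<2/3$. Since $(2/3)^{4T}\,2^{T+1}<1$, at most $4T$ batches are needed. Hence $T^*(\mathcal P)\le4T^2$.

Finally, consider distinguishing $T^*\le T$ from $T^*>2\sqrt N\,T$. The case $T=0$ asks only whether there are two candidates, which is in NP. If $T\ge\sqrt N/2$, the second alternative cannot occur. Otherwise $4T^2<2\sqrt N\,T$, and the language above distinguishes the two alternatives. So PSPACE-hardness of this gap would place PSPACE in a fixed level of the hierarchy. ∎

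## 8 Further work

We have shown that the minimum test problem is PSPACE-complete, and remains PSPACE-hard under polynomial approximation factors. Some questions remain.

**What is the best exponent?** Our $\epsilon$ is small, and Theorem 1.3 leaves room for any value up to $1/2$. Is it PSPACE-hard to distinguish $T$ tests from $T^{2-\delta}$ tests, for every $\delta>0$?

**What about the average case?** The adversary of Section 5 builds the defective set in response to the tester. The argument does not apply to the expected number of tests when the candidate is chosen uniformly at random.

**Which histories are easy?** The graph of conflicting pairs in $\mathcal P_\Psi$ contains very large cliques. It would be interesting to know the complexity when each item has been in a bounded number of earlier tests.

## Notes

The approach of giving part of the search as input is due to Du and Ko [5]. The membership argument in Lemma 2.4 is standard. Theorems 1.1 and 1.2 and Corollary 6.1 are the new results of this paper.

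When the possible objects and permitted tests are listed explicitly, NP-hardness of finding optimal decision trees goes back to Hyafil and Rivest [10]. Gonen, Langberg and Sprintson [7] prove NP-hardness for nonadaptive group testing on an explicit set system. Lock and coauthors [11] prove hardness results for adaptive pooled testing with a welfare objective.

The closest PSPACE-completeness results we know are those of Loff and Milovanov [12], for the decision tree depth of a function given by a circuit, and of Emamjomeh-Zadeh, Kempe and Singhal [6], for a search problem in directed graphs. In those problems the permitted queries are specified by the instance, whereas here every pool is available.

The conflict graph of Definition 3.6 is a variant of the usual reduction from satisfiability to independent set. Storing data at an address that is known only after another problem has been solved is similar in spirit to the pointer functions of Göös, Pitassi and Watson [8] and the cheat sheets of Aaronson, Ben-David and Kothari [1].

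The majority-path argument in Section 7 is the halving method of Moshkov [14] and Hegedűs [9]. Combining halving with approximate counting follows Bshouty and coauthors [2].
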